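\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\title{Asymptotic Stability of Traveling Wave Solutions to Conformable Time Fractional sRLW Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
The $\sech^2$ traveling waves of the symmetric regularized long wave (sRLW) equation are proved to be asymptotically stable in the energy space at every speed. The same holds for well separated, ordered trains of any number of waves moving in both directions. The classical equation and its conformable time fractional form are treated together, and all power nonlinearities are covered under the usual slope condition. In the quadratic case, a perturbation of size $\eps$ disappears outside a cone of speed $1+O(\eps^{4/3})$, and the exponent $4/3$ is optimal. For mildly localized data the phases also converge. No spectral hypothesis and no restriction to small amplitude is needed, because two identities of opposite sign exclude nonzero imaginary eigenvalues of the linearized equation.
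\end{abstract}
\textbf{\textit{AMS2020:}} 35B40; 35C07; 35Q53; 35R11.

\section{Introduction}
Equations of the regularized long wave (RLW) class describe weakly nonlinear long waves in fluids and plasmas. The RLW equation \cite{bbm} and the equal width equation \cite{morrison} are of first order in time. The symmetric RLW (sRLW) equation of Seyler and Fenstermacher \cite{seyler} is of second order and carries sound waves in both directions.

Koyunlu \cite{koyunlu} used $\sech$ and $\csch$ ansatzes to obtain traveling waves for conformable forms of these three equations. Such formulas describe the evolution of special data only. The $\csch^2$ waves have poles, so it is for the $\sech^2$ waves that one can ask whether they attract other solutions of finite energy.

For the RLW equation this question has a long history. Miller and Weinstein \cite{mw} proved asymptotic stability in weighted spaces outside a discrete set of speeds, by the method of Pego and Weinstein \cite{pw94}. Mizumachi \cite{miz04} and El Dika \cite{eldika} reached the energy space, El Dika and Martel \cite{em} treated trains, and Martel \cite{martel} removed the exceptional speeds. Recently Cuccagna, Del Santo and Maeda \cite{cdm} obtained local asymptotic stability of a single wave for all powers, excluding embedded eigenvalues by means of a third order Fuchsian equation.

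Less is known about supersonic waves in two-way models. Mizumachi, Pego and Quintero \cite{mpq} proved asymptotic stability for the Benney--Luke equation under a spectral hypothesis, which they verified for small waves. The recent work of Bae et al.\ \cite{bcdm} concerns the subsonic waves of the good Boussinesq equation. For the generalized sRLW equation, Chen \cite{chen} established criteria for orbital stability and instability of a single wave. We know of no earlier asymptotic stability theorem for this equation, at any speed.

The present study concerns the sRLW equation of \cite{koyunlu},
\begin{equation}\label{srlw}
D_{tt}^{2\alpha}u+pu_{xx}+qD_t^\alpha(uu_x)+rD_{tt}^{2\alpha}u_{xx}=0,\qquad 0<\alpha\le1,\quad pqr\neq0,
\end{equation}
where $D_{tt}^{2\alpha}=D_t^\alpha D_t^\alpha$. We take $p<0$ and $r<0$, since for the other signs the zero solution already has exponentially growing Fourier modes. Scaling $x,t,u$ then gives $(p,q,r)=(-1,1,-1)$. The resulting equation is obtained by eliminating $\rho$ from the case $m=1$ of the system
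\begin{equation}\label{system}
(1-\partial_x^2)D_t^\alpha u+(\rho+f(u))_x=0,\qquad D_t^\alpha\rho+u_x=0,\qquad f(u)=\frac{|u|^{m+1}}{m+1}.
\end{equation}
We work with this standard system form and allow any real $m>0$. The main result, Theorem \ref{main}, states that its $\sech$-type waves and their two-way trains are asymptotically stable under the slope condition, which always holds when $m\le4$.

The order $\alpha$ only changes the time variable, as the next section recalls. The substance of the theorem is therefore already in the classical case $\alpha=1$.

\section{Conformable Fractional Derivative}
For $t>0$, Khalil et al.\ \cite{khalil} set
\[
D_t^\alpha u(t)=\lim_{h\to0}\frac{u(t+ht^{1-\alpha})-u(t)}{h}.
\]
The map $h\mapsto(t+ht^{1-\alpha})^\alpha/\alpha$ has derivative $1$ at $h=0$. This gives the following known fact (see \cite{anderson}), also for functions with values in a Banach space.

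\begin{theorem}
Let $\tau=t^\alpha/\alpha$. Then $D_t^\alpha u$ exists if and only if $du/d\tau$ exists, and the two are equal.
\end{theorem}

From now on $\tau$ is the time, a dot means $d/d\tau$, and a prime on a function of $x$ means $\partial_x$. The following notation is used.
\begin{itemize}
\item For pairs $V=(v,\sigma)$ and $Z=(z_1,z_2)$, put $V\cdot Z=v\bar z_1+v'\bar z_1'+\sigma\bar z_2$ and $|V|^2=V\cdot V$.
\item The energy space is $X=H^1(\mathbb R)\times L^2(\mathbb R)$, with $\ip VZ=\int V\cdot Z\,dx$ and norm $\|V\|$. The space $X_\theta$ has the norm $\|V\|_\theta^2=\int e^{2\theta x}|V|^2dx$.
\item $G=(1-\partial_x^2)^{-1}$ is convolution with $\frac12e^{-|x|}$, and
\[
Kg=-(\partial_xGg,\,0),\qquad AV=K\sigma-(0,v').
\]
\end{itemize}
Since $\partial_x^2G=G-1$, the maps $K:L^2\to X$ and $A:X\to X$ are bounded. They remain bounded when the functions carry a polynomial weight or an exponential weight of rate less than $1$. Also $\ip{Kg}{Z}=\int g\bar z_1'$.

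For $U=(u,\rho)$, the system (\ref{system}) becomes
\begin{equation}\label{ode}
\dot U=AU+Kf(u),
\end{equation}
whose right side is locally Lipschitz on $X$. For real $V\in X$ and $F(v)=\int_0^vf$, the relation $\partial_x^2G=G-1$ gives
\begin{equation}\label{law}
V\cdot(AV+Kf(v))=-\big(v\,G(\sigma+f(v))-F(v)\big)'.
\end{equation}
Thus $\|U\|$ is conserved, and every real $U_0\in X$ generates a unique solution $U\in C^1([0,\infty);X)$.

\section{The Procedure of the Stability Analysis}
\subsection{sech-type solutions}
A decaying wave $U=\Phi_c(x-c\tau)$ has the form $\Phi_c=(\phi_c,\phi_c/c)$, where
\begin{equation}\label{profile}
c\phi_c''=c\gamma^2\phi_c-f(\phi_c),\qquad \gamma=\gamma(c)=\sqrt{1-c^{-2}},\qquad |c|>1.
\end{equation}
For a $\sech^B$ profile, the balance $(m+1)B=B+2$ gives $B=2/m$, and one finds
\begin{equation}\label{wave}
\phi_c(x)=\sgn(c)\Big(\tfrac12(m+1)(m+2)|c|\gamma^2\Big)^{1/m}\sech^{2/m}\Big(\frac{m\gamma x}{2}\Big).
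\end{equation}
For $m=1$ these are the waves $u_9,u_{10}$ of \cite{koyunlu}. (In the notation of that paper, the printed amplitude needs a factor $r/\nu$, because the coefficient $rqa$ in the reduced equation should be $\nu qa$.) The symmetry
\begin{equation}\label{reflect}
(u,\rho)(x)\mapsto(-u,\rho)(-x)
\end{equation}
of (\ref{ode}) exchanges $\Phi_c$ and $\Phi_{-c}$.

From (\ref{wave}) we have $\int\phi_c'^2=\frac{m\gamma^2}{m+4}\int\phi_c^2$. Hence, with a constant $C_m>0$,
\begin{equation}\label{size}
\|\Phi_c\|^2=C_m(m+4-2\gamma^2)\,\gamma^{4/m-1}(1-\gamma^2)^{-1/m}.
\end{equation}
The derivative of this expression in $\gamma$ has the sign of $(16-m^2)(1-\gamma^2)+2(m+2)\gamma^4$. For $c>1$, the slope $\Gamma(c)=\ip{\Phi_c}{\partial_c\Phi_c}$ is therefore positive exactly when
\begin{equation}\label{slope}
2(m+2)(c-c^{-1})^2>m^2-16.
\end{equation}
If $m\le4$, this holds for all $|c|>1$.

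\subsection{The main theorem and the steps of its proof}
Put $\kappa(\eps)=\eps^{4m/(4-m)}$ if $m<4$, and $\kappa(\eps)=0$ if $m\ge4$.

\begin{theorem}\label{main}
Let $m>0$ and $N\ge1$. Let $c_1^0<\dots<c_N^0$ be speeds of either sign that satisfy $|c_j^0|>1$ and (\ref{slope}). There are $\theta,\eps_*,C>0$ with the following property. Suppose that
\[
\Big\|U_0-\sum_j\Phi_{c_j^0}(\cdot-x_j^0)\Big\|\le\delta,\qquad x^0_{j+1}-x^0_j\ge d_0,\qquad \eps:=\delta+e^{-\theta d_0}\le\eps_*,
\]
where $d_0=\infty$ if $N=1$. Then the solution of (\ref{ode}) can be written as
\begin{equation}\label{decomp}
U(\tau)=\sum_j\Phi_{c_j(\tau)}(\cdot-x_j(\tau))+\eta(\tau),
\end{equation}
with $C^1$ functions $c_j,x_j$, so that the following statements hold.
\begin{enumerate}
\item[(i)] For all $j$ and $\tau\ge0$ we have $\|\eta\|+|c_j-c_j^0|+|\dot x_j-c_j^0|\le C\eps$. Moreover,
\[
\int_0^\infty\!\!\int e^{-4\theta|x-x_j(\tau)|}|\eta|^2\,dx\,d\tau\le C\eps^2.
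\]
\item[(ii)] The functions $c_j$ and $\dot x_j$ have a common limit $c_j^+$. For every $\beta>1+C\kappa(\eps)$,
\begin{equation}\label{limit}
\lim_{\tau\to\infty}\int_{|x|>\beta\tau}\Big|U(\tau)-\sum_j\Phi_{c_j^+}(\cdot-x_j(\tau))\Big|^2dx=0.
\end{equation}
\item[(iii)] If $\int|x|^s|U_0|^2dx<\infty$ for some $s>1$, then there are constants $x_j^+$ such that
\[
c_j(\tau)=c_j^++O(\tau^{-s}),\qquad x_j(\tau)=c_j^+\tau+x_j^++O(\tau^{(1-s)/2}).
\]
\end{enumerate}
For $m<4$ the order $\kappa$ is optimal: there is $b>0$ such that, for every small $\delta>0$ and arbitrarily large $d_0$, some admissible $U_0$ violates (\ref{limit}) at $\beta=1+b\kappa(\delta)$.
\end{theorem}

The first step, in Section 4, is exponential decay of the linearized flow in $X_\theta$. The framework is that of \cite{pw94,mw,mpq}. A conserved flux shows that a neutral mode must be localized; related arguments appear in \cite{pw92,bcdm}. We then apply Martel's multiplier $-\phi_c'/\phi_c$ to a dual variable \cite{martel}. This leaves one term of no evident sign. The main new ingredient is the identity (\ref{J}), which fixes that sign when it is tested against an exponentially growing function.

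The second step, in Section 5, applies the linear decay to a truncation of $\eta$ near each wave. The truncation error is controlled by almost monotone local energies, an idea of Martel and Merle \cite{mm} that was used for trains in \cite{mmt,em}. Other ways of combining such inequalities with linear decay are found in \cite{miz09,mpq,cdm}. Our estimates form a triangular system, which is solved from the outermost waves inward.

\section{Traveling Waves and the Linearized sRLW Equation}
In this section $c>1$, $m_0=\min(m,1)$ and $0<\theta<m_0\gamma$. We drop the index $c$ and set
\[
W=\phi^m,\qquad L=-c\partial_x^2+c\gamma^2-W,\qquad HV=cV-\big(G(\sigma+Wv),\,v\big).
\]
The operator $H$ is symmetric for $\ip\cdot\cdot$. In the frame of the wave, the linearization of (\ref{ode}) is
\[
\cA V=\partial_xHV=cV'+AV+K(Wv),
\]
with domain $\{V:V,V'\in X_\theta\}$. It is a bounded perturbation of $c\partial_x$, so it generates a strongly continuous group. Differentiating (\ref{profile}) gives
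\begin{equation}\label{kernel}
L\phi'=0,\qquad H\Phi'=0,\qquad H\partial_c\Phi=-\Phi.
\end{equation}

\subsection{Behavior at infinity}
Let $\cA V=\lambda V$ in $X_\theta$, with $\re\lambda\ge0$ and $\lambda\neq0$. By the equation, all derivatives of $V$ lie in $X_\theta$. Define $(w,z)=-HV$, so that $z=v-c\sigma$. Then
\begin{equation}\label{eig}
w'=-\lambda v,\qquad (cz-w)'=\lambda z,\qquad w-w''+z/c=-Lv.
\end{equation}
Since $w''=-\lambda v'$, this is a first order system for $Y=(v,v',w,z)$, and $Y=O(e^{-\theta x})$. Its coefficients are constant up to $W=O(e^{-m\gamma|x|})$. The exponents $\zeta$ of the limiting system solve $(c\zeta-\lambda)^2(1-\zeta^2)=\zeta^2$. For $|\re\zeta|<1$ this reads
\begin{equation}\label{disp}
\lambda=c\zeta\mp\Lambda(\zeta),\qquad \Lambda(\zeta)=\zeta(1-\zeta^2)^{-1/2}.
\end{equation}
The function $\Lambda$ is imaginary on the imaginary axis, and $|\Lambda'(\zeta)|=|1-\zeta^2|^{-3/2}\le(1-(\re\zeta)^2)^{-3/2}$. Integration along a horizontal segment gives
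\begin{equation}\label{gap}
|\re\Lambda(\zeta)|\le\frac{|\re\zeta|}{\sqrt{1-(\re\zeta)^2}}<c|\re\zeta|\qquad\text{for }0<|\re\zeta|<\gamma.
\end{equation}
Thus every exponent with $|\re\zeta|<\gamma$ satisfies $\sgn\re\zeta=\sgn\re\lambda$.

Suppose that $Y=O(e^{\xi|x|})$ at one end of the line, and let $\xi-m\gamma<\xi'<\xi$. By variation of constants, $Y$ equals a solution of the limiting system plus $O(e^{\xi'|x|})$ at that end. That solution contains only modes of growth rate at most $\xi$. Repeated use of this observation gives three conclusions.
\begin{itemize}
\item As $x\to+\infty$, $Y=O(e^{-\gamma'x})$ for every $\gamma'<\gamma$.
\item If $\re\lambda>0$, then $Y$ also decays exponentially as $x\to-\infty$.
\item If $\re\lambda=0$, then as $x\to-\infty$, $Y$ is a sum of modes with imaginary exponents plus an exponentially small term. If these modes are absent, then $Y=O(e^{-\gamma'|x|})$ for every $\gamma'<\gamma$.
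\end{itemize}

\subsection{Imaginary eigenvalues}
Let $\lambda\neq0$ be imaginary. The first two equations of (\ref{eig}) give
\begin{equation}\label{null}
\re(v\bar w')=\re(v'\bar w'')=0,\qquad c\re(z\bar z')=\re(z\bar w').
\end{equation}
Consider the flux
\[
\Pi=|w|^2-|w'|^2+|z|^2-2c\re(v'\bar w').
\]
By (\ref{null}) and the third equation of (\ref{eig}),
\[
\tfrac12\Pi'=\re\big((w-w''-cv''+z/c)\bar w'\big)=-(c\gamma^2-W)\re(v\bar w')=0.
\]
The decay at $+\infty$ then gives $\Pi\equiv0$.

The imaginary exponents $\zeta=ik$ satisfy $\lambda=ik(c-\hat c)$ with $\hat c=\pm(1+k^2)^{-1/2}$. For each sign, $k(c-\hat c)$ has derivative at least $c-1$ in $k$. So there are exactly two such exponents, and they are simple, distinct and nonzero. The mode $v=e^{ikx}$ has $w=-(c-\hat c)v$ and $z=w/\hat c$. Its flux is
\[
2(c-\hat c)^2+2ck^2(c-\hat c)>0.
\]
Cross terms between the two modes disappear when $\Pi$ is averaged over long intervals near $-\infty$. Since $\Pi=0$, both modes are absent. Thus $Y$ and its derivatives are $O(e^{-\gamma'|x|})$ for every $\gamma'<\gamma$.

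Put $n=|w|^2$ and $S=\re(v\bar w)$. We compute the sign of $\int WS$ in two ways. By (\ref{null}), $S''=\re(v''\bar w)+\re(v'\bar w')$. Using (\ref{eig}), $\Pi=0$ and $\re(\bar ww'')=\frac12n''-|w'|^2$, we obtain
\[
LS=\re(\bar wLv)-c\re(v'\bar w')=\tfrac12n''-\tfrac32n-\tfrac12|w'|^2-\tfrac1c\re(z\bar w)-\tfrac12|z|^2.
\]
Adding $L(n/2c)$ removes $n''$ and completes a square:
\begin{equation}\label{J}
L\Big(S+\frac n{2c}\Big)=-\Big(1+\frac W{2c}\Big)n-\frac12|w'|^2-\frac12\Big|z+\frac wc\Big|^2.
\end{equation}

Let $a_1$ solve $La_1=-c\gamma^2$ with $a_1(0)=a_1'(0)=0$. Since $L\phi'=0$, we have $(a_1'\phi'-a_1\phi'')'=\gamma^2\phi'$. Two integrations give
\[
a_1(x)=-\gamma^2\phi'(x)\int_0^x\frac{\phi(0)-\phi(y)}{\phi'(y)^2}\,dy\ \ge0.
\]
Hence $a=1+a_1$ satisfies $La=-W$, $a\ge1$ and $|a|+|a'|=O(e^{\gamma|x|})$. Because $\gamma'>\gamma/2$ is allowed, (\ref{J}) can be multiplied by $a$ and integrated by parts. The result is
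\[
\int W\Big(S+\frac n{2c}\Big)\ge\int a\Big(1+\frac W{2c}\Big)n,
\]
and $a\ge1$ leads to
\begin{equation}\label{plus}
\int WS\ge\int|w|^2.
\end{equation}

For the opposite inequality, put
\[
\mu=-\frac{\phi'}{\phi}=\gamma\tanh\frac{m\gamma x}2,\qquad \mu'=\frac{mW}{c(m+1)(m+2)}>0.
\]
Equations (\ref{eig}) imply $\lambda(w-w'')+\lambda z/c=Lw'$. We multiply this by $\mu\bar w$, integrate and take real parts. The two terms on the left become
\begin{align*}
\re\int\mu\bar w\,\lambda(w-w'')&=\int\mu'\re(\lambda w'\bar w)=|\lambda|^2\int\mu'S,\\
\frac1c\re\int\mu\bar w\,\lambda z&=-\frac1c\re\int\mu\,\overline{(cz-w)}\,(cz-w)'=\frac1{2c}\int\mu'|cz-w|^2.
\end{align*}
The relation $L\phi'=0$ is equivalent to $c\mu''-(c\gamma^2-W)\mu=c(3\mu\mu'-\mu^3)$. So the right side becomes
\[
-\frac{3c}2\int\mu'|w'|^2+\frac12\int\big(c\mu''-(c\gamma^2-W)\mu\big)'n=-\frac{3c}2\int\mu'|w'+\mu w|^2.
\]
Altogether,
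\begin{equation}\label{minus}
|\lambda|^2\int\mu'S+\frac1{2c}\int\mu'|cz-w|^2+\frac{3c}2\int\mu'|w'+\mu w|^2=0.
\end{equation}
Since $\mu'$ is a positive multiple of $W$, (\ref{plus}) and (\ref{minus}) force $w=0$. Then (\ref{eig}) gives $v=z=0$, so $V=0$. Condition (\ref{slope}) has not been used so far.

\subsection{Exponential decay}
Now assume (\ref{slope}). The form
\[
\ip{HV}V=\int\Big(c|v'|^2+(c\gamma^2-W)|v|^2+\frac1c|v-c\sigma|^2\Big)
\]
has exactly one negative direction in $X$. This follows from Sturm's theorem, because $\phi'$ has one zero. By (\ref{kernel}), $\ip{H\partial_c\Phi}{\partial_c\Phi}=-\Gamma<0$. The form is therefore nonnegative on the complement of $\partial_c\Phi$ orthogonal with respect to it, which is $\Phi^\perp$.

An eigenfunction $V$ with $\re\lambda>0$ decays at both ends. It belongs to $\Phi^\perp$, since $\lambda\ip V\Phi=-\ip V{H\Phi'}=0$. The number $\lambda\ip V{HV}=\ip{\partial_xHV}{HV}$ is imaginary, so $\ip{HV}V=0$. By the Cauchy--Schwarz inequality for the nonnegative form, $HV$ is orthogonal to $\Phi^\perp$. It is also orthogonal to $\partial_c\Phi$. Hence $HV=0$, and so $V=0$.

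If $\lambda=0$, then $HV$ is a constant in $X_\theta$, hence zero. This gives $\sigma=v/c$ and $Lv=0$. The Wronskian of $v$ and $\phi'$ vanishes at $+\infty$, so $V$ is a multiple of $\Phi'$.

The pairs $Z_1=\Phi$ and $Z_2=\int_{-\infty}^x\partial_c\Phi$ belong to $X_{-\theta}$. By (\ref{kernel}), for $V$ in the domain of $\cA$,
\[
\ip{\cA V}{Z_1}=0,\qquad \ip{\cA V}{Z_2}=\ip V{Z_1}.
\]
Thus $X_\theta^\circ=\{V\in X_\theta:\ip V{Z_1}=\ip V{Z_2}=0\}$ is invariant under the group. It is a complement of $\operatorname{span}\{\Phi',\partial_c\Phi\}$, because $\ip{\Phi'}{Z_1}=0$ and $\ip{\partial_c\Phi}{Z_1}=-\ip{\Phi'}{Z_2}=\Gamma$. Let $P$ be the corresponding projection onto $X_\theta^\circ$. We have shown that $\cA$ has no eigenvalue with $\re\lambda\ge0$ on $X_\theta^\circ$.

Two standard facts are needed \cite[Section IV.2]{en}. A compact perturbation of a generator does not change the essential growth bound of its semigroup. A semigroup with negative essential growth bound decays exponentially if its generator has no eigenvalue with $\re\lambda\ge0$.

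The Fourier transform of $e^{\theta x}V$ replaces $\partial_x$ by $\zeta=-\theta+ik$. The $L^2$ norms of $\sqrt{1-\zeta^2}\,\hat v\pm\hat\sigma$ define an equivalent norm on $X_\theta$. In these variables $c\partial_x+A$ is multiplication by $c\zeta\mp\Lambda(\zeta)$. By (\ref{gap}), its growth bound is at most $-\theta(c-(1-\theta^2)^{-1/2})<0$. The map $V\mapsto K(Wv)$ is compact on $X_\theta$, by Rellich's theorem and the decay of $W$. The two facts now give the following result.

\begin{theorem}\label{linear}
Let $m>0$, $c>1$ and $0<\theta<m_0\gamma(c)$. Then $\cA$ has no nonzero imaginary eigenvalue in $X_\theta$. If (\ref{slope}) holds, there are $C,b>0$ such that
\[
\|e^{\tau\cA}PV\|_\theta\le Ce^{-b\tau}\|V\|_\theta,\qquad\tau\ge0.
\]
\end{theorem}

\section{Trains of Traveling Waves of the sRLW Equation}
This section proves Theorem \ref{main}. Fix $\beta_0$ with $1<\beta_0<\min_j|c_j^0|$. Then fix $\theta>0$ with
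\[
12\theta<\beta_0-1,\qquad 12\theta<m_0\min_j\gamma(c_j^0).
\]
For $c$ near any $c_j^0$, the function $|\phi_c|^{m_0}$ and each derivative of $\Phi_c$ in $x$ and $c$ are $O(e^{-12\theta|x|})$. On bounded sets of real numbers $\xi,v$,
\begin{align}
|f(\xi+v)-f(\xi)-f(v)|&\le C|\xi|^{m_0}|v|,\label{f1}\\
|f(\xi+v)-f(\xi)-f'(\xi)v|&\le C|v|^{1+m_0},\label{f2}\\
|\xi|\,|f(\xi+v)-f(\xi)-f'(\xi)v|&\le C|\xi|^{m_0}v^2.\label{f3}
\end{align}
The first two bounds follow from the H\"older continuity of $f'$. The third follows from Taylor's formula when $|v|\le|\xi|/2$, and from (\ref{f2}) otherwise.

\subsection{Equations for the parameters}
Write $\Phi_j=\Phi_{c_j}(\cdot-x_j)$, let $\phi_j$ be its first component, and let $\eta=(v,\sigma)$. The parameters in (\ref{decomp}) are determined by
\begin{equation}\label{orth}
\ip\eta{\Phi_j}=\ip\eta{\Phi_j'}=0,\qquad 1\le j\le N.
\end{equation}
Near a well separated sum, the Jacobian of these conditions in $(c_j,x_j)$ is close to the diagonal matrix with the nonzero entries $-\Gamma(c_j^0)$ and $\|\Phi_{c_j^0}'\|^2$. The implicit function theorem gives $C^1$ parameters as long as $U$ stays near such sums. At $\tau=0$ it gives $\|\eta\|+|c_j-c_j^0|+|x_j-x_j^0|\le C\delta$. Put
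\[
\ell_j^2=\int e^{-4\theta|x-x_j|}|\eta|^2dx,\qquad E=\max_je^{-\theta(x_{j+1}-x_j)},
\]
with $E=0$ if $N=1$. We work on an interval $[0,T]$ on which
\begin{equation}\label{boot}
\|\eta\|+\sum_j|c_j-c_j^0|+E\le\eps_0,
\end{equation}
where $\eps_0$ is small. Positive constants $C,b$ may change from line to line. They do not depend on $T$, $\eps_0$ or the solution.

The remainder satisfies
\begin{equation}\label{eta}
\dot\eta=A\eta+Kg+\sum_iM_i,
\end{equation}
where
\[
g=f\Big(v+\sum_i\phi_i\Big)-\sum_if(\phi_i),\qquad M_i=(\dot x_i-c_i)\Phi_i'-\dot c_i\,\partial_c\Phi_i.
\]
By (\ref{f1}) and the local Lipschitz continuity of $f$,
\begin{align}
|g-f(v)|&\le C\sum_ie^{-12\theta|x-x_i|}\Big(|v|+\sum_{k\neq i}|\phi_k|\Big),\label{g1}\\
|g-f(\phi_j+v)+f(\phi_j)|&\le C\sum_{i\neq j}|\phi_i|\qquad\text{for each }j.\label{g2}
\end{align}

Differentiating (\ref{orth}) gives a linear system for $\dot x_j-c_j$ and $\dot c_j$. Its matrix is uniformly invertible and its right side is $O(\eps_0)$. Hence $n_j:=|\dot x_j-c_j|+|\dot c_j|\le C\eps_0$. Pairings between different waves are $O(E^2)$, so the two equations of index $j$ improve this to $n_j\le C(\ell_j+E^2)$.

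In the derivative of $\ip\eta{\Phi_j}$, the linear terms are
\[
\ip{A\eta+K(f'(\phi_j)v)}{\Phi_j}-c_j\ip\eta{\Phi_j'}.
\]
They vanish by the identity $H\Phi'=0$ for the wave $\Phi_j$, which holds for either sign of $c_j$ with $W=f'(\phi_j)$. What remains is
\[
\Gamma(c_j)\dot c_j=\int(g-f'(\phi_j)v)\phi_j'\,dx+O(n_j\ell_j+E^2).
\]
We estimate the integral by (\ref{g2}), (\ref{f3}) and $|\phi_j'|\le|\phi_j|$. Thus
\begin{equation}\label{mod}
n_j\le C(\ell_j+E^2),\qquad |\dot c_j|\le C(\ell_j^2+E^2).
\end{equation}

\subsection{Motion of the energy}
Let $0<\nu\le6\theta$. Let $\Omega(\tau,x)>0$ be either the constant $1$ or a weight with
\begin{equation}\label{weight}
0<\Omega'\le\nu\Omega,\qquad|\Omega''|\le\nu\Omega',\qquad\dot\Omega\le-\beta\Omega'.
\end{equation}
Assume that $\int\Omega|\eta|^2$ is finite and that $\|\eta\|\le\eps_1$, where $0<\eps_1\le\eps_0$. By (\ref{law}),
\begin{equation}\label{free}
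2\int\Omega\,\eta\cdot(A\eta+Kf(v))=2\int\Omega'\big(vG\sigma+vGf(v)-F(v)\big).
\end{equation}
This vanishes if $\Omega=1$. Otherwise $\Omega'(x)\le e^{\nu|x-y|}\Omega'(y)$, so $G$ has norm at most $(1-\nu/2)^{-1}\le1+\nu$ on $L^2(\Omega'dx)$. The first term on the right of (\ref{free}) is therefore at most $(1+\nu)\int\Omega'(v^2+\sigma^2)$. The other two are at most $C_0\int\Omega'|v|^{m+2}$, with $C_0$ independent of $\nu$, because $|v(x)||v(y)|^{m+1}\le|v(x)|^{m+2}+|v(y)|^{m+2}$.

Integrating the derivative of $\sqrt{\Omega'}v^2$ gives
\[
\|\sqrt{\Omega'}v^2\|_{L^\infty}\le\|v\|_{L^2}\big(\|\sqrt{\Omega'}v'\|_{L^2}+\nu\|\sqrt{\Omega'}v\|_{L^2}\big),
\]
and hence $\int\Omega'v^6\le2\eps_1^4\int\Omega'(v'^2+\nu^2v^2)$. Moreover,
\[
C_0|v|^m\le C_1\kappa(\eps_1)+\frac{v^4}{2\eps_1^4}.
\]
For $m<4$ this is Young's inequality. For $m\ge4$ it holds because $|v|\le1$ and $\eps_1$ is small. Consequently (\ref{free}) is at most $(1+2\nu+C_1\kappa(\eps_1))\int\Omega'|\eta|^2$.

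The other terms of (\ref{eta}) are localized near the waves. Since $\Omega(x)\le\Omega(x_i)e^{6\theta|x-x_i|}$, any pair $Z$ satisfies
\[
\Big|\int\Omega\,\eta\cdot Z\Big|\le\Omega(x_i)\,\ell_i\,\big\|e^{8\theta|x-x_i|}|Z|\big\|_{L^2}.
\]
Split $g-f(v)=\sum_ig_i$, with $|g_i|$ bounded by the $i$th term of (\ref{g1}). For $Z=Kg_i+M_i$, the last norm is at most $C(\ell_i+E)$, by (\ref{mod}). We arrive at
\begin{equation}\label{mono}
\frac d{d\tau}\int\Omega|\eta|^2+\big(\beta-1-2\nu-C_1\kappa(\eps_1)\big)\int\Omega'|\eta|^2\le C\sum_i\Omega(\tau,x_i)(\ell_i^2+E^2).
\end{equation}

\subsection{Decay near one wave}
Fix $j$ with $c:=c_j^0>1$, and let $\Phi,W,\cA,P$ refer to this speed. Let $R$ be large. Constants that depend on $R$ are written $C_R$. Regard all functions as functions of $\tau$ and $y=x-x_j(\tau)$, and set
\[
\chi(y)=\frac1{1+e^{3\theta(y-R)}},\qquad V=\chi\eta,\qquad k_j^2=\int e^{-4\theta|y-R|}|\eta|^2dy.
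\]
The cutoff satisfies $|\chi'|=3\theta\chi(1-\chi)$ and
\begin{equation}\label{chi}
\begin{gathered}
\tfrac12e^{-2\theta|y|}\le e^{\theta y}\chi\le e^{2\theta R}e^{-\theta|y|},\qquad 1-\chi\le e^{\theta(y-R)},\\
|\chi'|+|\chi''|\le Ce^{-3\theta|y-R|}.
\end{gathered}
\end{equation}
In particular $\ell_j\le C\|V\|_\theta$ and $\|V\|_\theta\le C_R\|\eta\|$. By (\ref{orth}), (\ref{boot}) and (\ref{chi}),
\[
|\ip V\Phi|+|\ip V{\Phi'}|\le C(\eps_0+e^{-\theta R})\ell_j.
\]
These two functionals are bounded on $X_\theta$ and separate the points of $\ker P$. For large $R$ and small $\eps_0$, it follows that
\begin{equation}\label{coerc}
\|V\|_\theta\le C\|PV\|_\theta.
\end{equation}

Put $\varrho=\dot x_j/c=1+O(\eps_0)$ and $M^0=(\dot x_j-c_j)\Phi'-\dot c_j\partial_c\Phi\in\ker P$. Then (\ref{eta}) becomes $\dot V=\varrho\cA V+M^0+\Xi_1+\Xi_2$, where
\begin{align*}
\Xi_1&=-\dot x_j\chi'\eta+[\chi,A]\eta+[\chi,K]g,\\
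\Xi_2&=(1-\varrho)AV+K\big(\chi(g-\varrho Wv)\big)+(\chi M_j-M^0)+\sum_{i\neq j}\chi M_i.
\end{align*}
The factor $\varrho$ absorbs the whole transport term, so no derivative is lost.

To bound $\Xi_1$, note that
\[
[\chi,A]\eta=[\chi,K]\sigma+(0,\chi'v),\qquad \partial_y[\chi,\partial_yG]=\chi'\partial_yG+[\chi,G].
\]
By (\ref{chi}), $|\chi(y)-\chi(\tilde y)|+|\chi'(y)|\le Ce^{4\theta|y-\tilde y|}e^{-3\theta|\tilde y-R|}$. After multiplication by $e^{\theta y}$, the kernels of $[\chi,K]$ and of its derivative are therefore bounded by
\[
Ce^{\theta R}e^{-(1-5\theta)|y-\tilde y|}e^{-2\theta|\tilde y-R|}.
\]
Also $|g|\le C|v|+C\sum_{i\neq j}|\phi_i|$, by (\ref{g2}). Young's convolution inequality gives
\[
\|\Xi_1\|_\theta\le Ce^{\theta R}k_j+C_RE.
\]
For $\Xi_2$, the bounds (\ref{f2}) and (\ref{g2}) give $|g-\varrho Wv|\le C\eps_0^{m_0}|v|+C\sum_{i\neq j}|\phi_i|$. With (\ref{mod}) and (\ref{chi}), this yields
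\[
\|\Xi_2\|_\theta\le C(\eps_0^{m_0}+e^{-\theta R})\|V\|_\theta+C_RE.
\]

By Theorem \ref{linear}, the formula
\[
\cE(Z)=\int_0^\infty\|e^{\xi\cA}PZ\|_\theta^2\,d\xi
\]
defines a bounded nonnegative quadratic form on $X_\theta$. Its bilinear form satisfies $2\cE(Z,\cA Z)=-\|PZ\|_\theta^2$ for real $Z$ in the domain of $\cA$. Hence
\[
\frac d{d\tau}\cE(V)=-\varrho\|PV\|_\theta^2+2\cE(V,\Xi_1+\Xi_2).
\]
To justify this when $V$ is not in the domain, mollify in $y$ and pass to the limit in the integrated identity. The mollifier commutes with $c\partial_y+A$, and the rest of $\cA$ is bounded. Now (\ref{coerc}) and the bounds on $\Xi_1,\Xi_2$ give, for all large $R$ and small $\eps_0$,
\begin{equation}\label{lyap}
\frac d{d\tau}\cE(V)+b\big(\cE(V)+\ell_j^2\big)\le Ce^{2\theta R}k_j^2+C_RE^2.
\end{equation}

It remains to control $k_j$. We use (\ref{mono}) with
\[
\Omega=\psi(x-x_j-R)\,\omega(x-\beta_0\tau),\qquad\psi(y)=\frac1{1+e^{-4\theta y}}.
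\]
For parts (i) and (ii) of Theorem \ref{main}, take $\omega=1$. For part (iii), take
\begin{equation}\label{omega}
\omega(y)=\big(1+\log(1+e^{\iota y})\big)^s,\qquad 0<(s+2)\iota\le\theta.
\end{equation}
In that case $U$ is $C^1$ in time with values in the space with squared norm $\int(1+|x|)^s|U|^2$. Indeed, once the bounded coefficient $f(u)/u$ is regarded as given, (\ref{ode}) is a linear equation with bounded operators on that space and on $X$.

In both cases $0\le\omega'\le\theta\omega$ and $|\omega''|\le\theta\omega'$. Since $\dot x_j>\beta_0$, (\ref{weight}) holds with $\nu=6\theta$ and $\beta=\beta_0$. The coefficient on the left of (\ref{mono}) is then positive for small $\eps_0$.

Put $\Theta_i=\omega(x_i-\beta_0\tau)$. We have $\Omega'\ge\theta\,\Theta_je^{-4\theta|y-R|}$ for $y\ge0$. The part $y<0$ of $k_j^2$ is at most $e^{-4\theta R}\ell_j^2$. At the centers of the waves,
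\[
\Omega(x_i)\le E^2\Theta_j\ \ (i<j),\qquad \Omega(x_j)\le e^{-4\theta R}\Theta_j,\qquad \Omega(x_i)\le\Theta_i\ \ (i>j).
\]
Thus (\ref{mono}) gives
\begin{equation}\label{front}
\frac d{d\tau}\int\Omega|\eta|^2+b\Theta_jk_j^2\le Ce^{-4\theta R}\Theta_j\ell_j^2+C\sum_{i>j}\Theta_i\ell_i^2+C\Theta_NE^2.
\end{equation}

In the case (\ref{omega}), take $\iota$ so small that $\dot\Theta_j\le b\Theta_j$, with the $b$ of (\ref{lyap}). Multiply (\ref{lyap}) by $\Theta_j$, and add $Ce^{2\theta R}$ times (\ref{front}) so that $k_j$ is eliminated. The coefficient of $\Theta_j\ell_j^2$ on the right is then $Ce^{-2\theta R}$. We fix $R$ large enough to absorb it on the left. Integration in time yields
\begin{equation}\label{triang}
\int_0^T\Theta_j\ell_j^2\le C\Big(\int(\Theta_j(0)+\omega)|\eta(0)|^2dx+\int_0^T\Theta_NE^2+\sum_{i>j}\int_0^T\Theta_i\ell_i^2\Big).
\end{equation}

\subsection{The limiting waves}
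\emph{Stability.} By (\ref{boot}) and (\ref{mod}), $\dot x_{j+1}-\dot x_j\ge b$. Hence $E(\tau)\le C\eps e^{-b\tau}$. Take $\omega=1$ and apply (\ref{triang}) for $j=N,N-1,\dots$, as long as $c_j^0>1$. This gives $\int_0^T\ell_j^2\le C\eps^2$ for every wave moving to the right. The symmetry (\ref{reflect}) gives the same bound for those moving to the left. Then (\ref{mono}) with $\Omega=1$ and (\ref{mod}) give
\[
\|\eta\|+\sum_j|c_j-c_j^0|+E\le C\eps\qquad\text{on }[0,T].
\]
If $C\eps_*<\eps_0/2$, this improves (\ref{boot}). By continuity the decomposition and all the estimates hold on $[0,\infty)$, and (i) is proved.

\emph{Convergence.} By (\ref{mod}), $\dot c_j$ is integrable, so $c_j$ has a limit $c_j^+$. The function $\ell_j^2$ is integrable. It is also Lipschitz, because $\dot x_j$ and $\|\dot\eta\|$ are bounded. Hence $\ell_j\to0$ and $\dot x_j\to c_j^+$.

Take $\eps_1=C\eps$ and let $\beta>\beta'>1+C_1\kappa(\eps_1)$. (If $\eps=0$, there is nothing to prove.) For small $\nu$, the weight
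\[
\Omega_\xi(\tau,x)=\big(1+e^{-\nu(x-\beta'\tau-\xi)}\big)^{-1}
\]
satisfies (\ref{weight}) with speed $\beta'$ and makes the coefficient in (\ref{mono}) nonnegative. For each $\xi$, we have $\Omega_\xi\ge\frac12$ on $x>\beta\tau$ once $\tau$ is large. Therefore
\begin{multline*}
\limsup_{\tau\to\infty}\int_{x>\beta\tau}|\eta|^2dx\\
\le2\int\Omega_\xi(0,x)|\eta(0)|^2dx+C\sum_i\int_0^\infty\Omega_\xi(\tau,x_i)(\ell_i^2+E^2)\,d\tau.
\end{multline*}
The right side tends to zero as $\xi\to\infty$, by dominated convergence. The region $x<-\beta\tau$ is handled by (\ref{reflect}). Since $\Phi_{c_j}\to\Phi_{c_j^+}$ in $X$, (ii) follows.

\emph{Phases.} Take $\omega$ as in (\ref{omega}). For the waves moving to the right, each $\Theta_i$ is comparable to $(1+\tau)^s$, with constants that may now depend on the solution. The same induction in (\ref{triang}), together with (\ref{reflect}), gives $\int_0^\infty(1+\tau)^s\ell_j^2<\infty$ for all $j$. Hence
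\[
\int_\tau^\infty\ell_j^2=O(\tau^{-s}),\qquad\int_\tau^\infty\ell_j=O(\tau^{(1-s)/2}).
\]
By (\ref{mod}), $c_j-c_j^+=O(\tau^{-s})$ and $\int_\tau^\infty|\dot x_j-c_j^+|=O(\tau^{(1-s)/2})$. This is (iii).

\emph{Optimality.} The obstruction is the familiar one of an additional small wave. Let $m<4$. By (\ref{size}), $\|\Phi_c\|$ is comparable to $(c-1)^{(4-m)/(4m)}$ as $c\downarrow1$. For small $\delta$ we can thus choose $c_*$ with
\[
\|\Phi_{c_*}\|=\delta,\qquad 1+2b\kappa(\delta)\le c_*<\beta_0.
\]
Let $U_0$ be the sum of the $N$ given waves and $\Phi_{c_*}$, placed in the order of their speeds with very large gaps. This datum is admissible for the $N$-wave statement. The results just proved also apply to it as an $(N+1)$-wave train. For large enough gaps, the solution converges locally, around the extra center, to a wave with speed in $(1+b\kappa(\delta),\beta_0)$. That wave separates from the other $N$ waves and remains in $x>(1+b\kappa(\delta))\tau$. So (\ref{limit}) fails at $\beta=1+b\kappa(\delta)$, and the proof of Theorem \ref{main} is complete.\qed

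\medskip
In the variables $x$ and $t$, the result for the normalized equation (\ref{srlw}) is as follows. For $m=1$, data as in (iii), any $\alpha\in(0,1]$ and any $\beta>1+C\eps^{4/3}$,
\[
u(x,t)=\sum_{j=1}^N3\Big(c_j^+-\frac1{c_j^+}\Big)\sech^2\bigg(\frac{\gamma(c_j^+)}2\Big(x-c_j^+\frac{t^\alpha}\alpha-x_j^+\Big)\bigg)+o(1)
\]
in $H^1(|x|>\beta t^\alpha/\alpha)$ as $t\to\infty$.

\section{Conclusion}
The explicit $\sech$-type waves of the classical and conformable sRLW equations give the long time behavior, outside a slightly enlarged sound cone, of an open set of finite energy solutions. This holds for any number of ordered waves moving in both directions, at every supersonic speed when $m\le4$, and under the explicit condition (\ref{slope}) when $m>4$. The enlargement of the cone has the optimal order $\eps^{4m/(4-m)}$ for $m<4$ and can be taken arbitrarily small for $m\ge4$. The spectral information needed for large waves comes from the identities (\ref{J}) and (\ref{minus}). Collisions, data far from a train, and the radiation inside the cone are not addressed here.

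\end{document}
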